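# Optimal Pass Complexity for Single-Source Personalized PageRank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Single-Source Personalized PageRank (SSPPR) query asks for the probability $\pi(s,t)$ that an $\alpha$-decay random walk from $s$ stops at $t$, for every node $t$ of a directed graph. Jiang, Liu, Luo and Xiao proved that a sufficiently accurate answer requires reading a constant fraction of the edges. We determine how many *times* the edges must be read when they do not fit in memory.

With $nK$ bits of memory, for any $\operatorname{polylog} n\le K\le n$, we prove that $\Theta(\log n/\log K)$ passes are necessary and sufficient. This holds for relative error at threshold $\delta=1/n$, for inverse-polynomial absolute error, and for every decay factor from $1/2$ down to $1/\operatorname{poly}(n)$. Near-linear memory therefore needs exactly $\Theta(\log n/\log\log n)$ passes, and memory $n^{1+\gamma}$ needs $\Theta(1/\gamma)$. Power iteration takes $O(\alpha^{-1}\log n)$.

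The same tight bound holds for the single-target query. The upper bound extends to high-precision solution of directed Laplacian systems with polynomial condition number. Our algorithm repeatedly solves a capped PageRank equation on a random sparsifier. The main technical result is that one such step is accurate in *every coordinate*, however slowly the walk mixes.

## 1 Introduction

Personalized PageRank (PPR) [2] is a standard measure of proximity in web search, recommendation and graph learning. Jiang, Liu, Luo and Xiao [1] recently settled its single-source query complexity for a constant decay factor. It is $\Theta(\min(m,\log(1/\delta)/\delta))$ for relative error above a threshold $\delta$, and $\Theta(\min(m,1/\epsilon^2))$ for absolute error $\epsilon$. At high accuracy both bounds equal $m$, so the whole graph has to be read.

On a large graph, the edges are then scanned from external storage while memory holds a small amount of data per node. The main cost is the number of scans. Das Sarma, Gollapudi and Panigrahy [3] began the study of PageRank in this model, and the optimal number of scans has remained unknown; see the survey [6]. The gap is largest for small $\alpha$, the regime needed to approximate stationary distributions and hitting probabilities.

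We close this gap up to a constant factor, for every memory size above $n\operatorname{polylog}n$. In the polynomial range of parameters, the answer does not depend on $\alpha$.

### 1.1 Problem Formulation

Let $G$ be a directed graph with node set $V$, $n$ nodes and $m$ edges. Edges have positive integer weights, and each node has an out-edge. At each step, an $\alpha$-decay walk stops with probability $\alpha$ and otherwise follows an out-edge chosen in proportion to its weight. We use the three queries of [1].

**Definition 1.1 (Queries).** Let $0<c\le 1/2$.

- *SSPPR-A:* given $s$, return $\hat\pi$ with $|\hat\pi(s,t)-\pi(s,t)|\le\epsilon$ for all $t$.
- *SSPPR-R:* given $s$, return $\hat\pi$ with $|\hat\pi(s,t)-\pi(s,t)|\le c\,\pi(s,t)$ for all $t$ with $\pi(s,t)\ge\delta$.
- *STPPR:* given $t$, meet the same relative guarantee for all $s$ with $\pi(s,t)\ge\delta$.

**Definition 1.2 (Streaming model).** A pass presents all edges in an arbitrary order. The algorithm may be randomized, and it computes its answer from its memory after the last pass.

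We take $\alpha$ to be rational. Throughout, $N$ is a sufficiently large upper bound on $n$, $m$, the weights, the denominator of $\alpha$, $1/\epsilon$ and $1/(c\delta)$. The usual case is $N=\operatorname{poly}(n)$.

### 1.2 Existing Results for PPR on Graph Streams

**Upper Bounds.** Power iteration uses $\tilde O(n)$ bits and $O(\alpha^{-1}\log N)$ passes. The other streaming methods simulate walks. A walk of length $L$ can be sampled in one pass with $\tilde O(nL)$ bits [3, 4], in two passes with $\tilde O(n\sqrt L)$ bits [5], or in $\tilde O(\sqrt L)$ passes with $\tilde O(n)$ bits [3]. Monte Carlo estimation of SSPPR-R takes $\tilde O(1/(\alpha\delta))$ walk steps in total.

With random access, the polynomial dependence on $1/\alpha$ can be removed. Cohen et al. [7, 8] did so for directed graphs. Recent work does so locally for undirected graphs [16, 17]. We regard a polylogarithmic pass bound as implicit in [7, 8], since the sparsifiers used there can be built from a stream. That reduction, however, lowers $\alpha$ by a constant factor per stage and solves a linear system accurately in each stage. It has $\Omega(\log(1/\alpha))$ sequential stages even with memory $n^{1+\gamma}$.

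**Lower Bounds.** With $p$ passes, space $n^{1+\Omega(1/p)}/p^{O(1)}$ is needed for breadth-first search and reachability [13, 14]. For constant $p$, sampling a whole walk needs $\tilde\Omega(nL^{1/p})$ bits [5]. We adapt these constructions to the error guarantees of Definition 1.1.

**Table 1.** Passes for SSPPR-R with $\delta=1/n$ and $N=\operatorname{poly}(n)$.

| Memory | Power iteration | Implicit in [7, 8] | This paper (tight) |
|---|---|---|---|
| $n\log^{C}n$ | $O(\alpha^{-1}\log n)$ | $\operatorname{polylog}n$ | $\Theta(\log n/\log\log n)$ |
| $n^{1+\gamma}$ | $O(\alpha^{-1}\log n)$ | at least $\log(1/\alpha)$ stages | $\Theta(1/\gamma)$ |

### 1.3 Our Results and Discussion

**Theorem 1.3 (Upper bound of SSPPR).** *There is an absolute constant $C$ with the following property. For every $K\ge\log^C N$, an algorithm with $O(nK)$ bits and $O(1+\log N/\log K)$ passes returns, with probability at least $1-1/N$, a vector satisfying*
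$$\|\hat\pi(s,\cdot)-\pi(s,\cdot)\|_1\le 1/N.$$
*In particular, it answers SSPPR-A and SSPPR-R.*

The decay factor and the accuracy enter only through $\log N$. Thus memory $n^{1+\gamma}$ gives any inverse-polynomial accuracy in a constant number of passes.

**Theorem 1.4 (Lower bound of SSPPR).** *Let $0<\alpha\le1/2$, let $K\ge\log n$, and let $n$ be sufficiently large. Consider an algorithm with $nK$ bits that succeeds with probability $2/3$ on all simple unweighted directed graphs. It needs*

1. *$\Omega(\log\min(n,1/\epsilon)/\log K)$ passes for SSPPR-A;*
2. *$\Omega(\log n/\log K)$ passes for SSPPR-R with $\delta\le1/n$.*

For $N=\operatorname{poly}(n)$ the two theorems match whenever $\epsilon\le n^{-\Omega(1)}$ or $\delta\le1/n$, respectively. The lower bound already holds at $\alpha=1/2$. So making $\alpha$ polynomially small costs only a constant factor in passes.

**Theorem 1.5 (STPPR).** *The resource bounds of Theorem 1.3 suffice for STPPR. The second lower bound of Theorem 1.4 also holds for STPPR.*

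**Corollary 1.6 (Directed Laplacian systems).** *The resource bounds of Theorem 1.3 suffice for both of the following tasks.*

1. *Compute $L^{-1}b$ and $b^\top L^{-1}$ to additive error $1/N$ in each entry. Here $L$ is a streamed invertible integer matrix with nonpositive off-diagonal entries and nonnegative row sums. Its entries, $\|L^{-1}\|_{\infty\to\infty}$ and $\|b\|_\infty$ are at most $N$ in absolute value.*
2. *Compute the stationary distribution of a walk with mixing time at most $N$ to $\ell_1$ error $1/N$.*

Our bounds concern passes and memory. The running time is polynomial in $N$, and we do not optimize it.

## 2 Notations and Tools

**Notations.** Measures such as $x,w,\mu,\kappa,r$ are row vectors. Functions such as $g,h,y,\phi,\psi$ are column vectors. Inequalities, minima, quotients, absolute values, square roots and products of two functions are entrywise. We write $x\cdot\phi$ for the inner product and $x\circ g$ for the row vector with entries $x(v)g(v)$.

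Let $P$ be the transition matrix, and put
$$Q=(1-\alpha)P,\qquad A=I-Q,\qquad\text{so that }\pi(s,\cdot)=\alpha e_s^\top A^{-1}.$$
A positive measure $x$ induces a *flow* and an *energy seminorm*:
$$F_x(u,v)=x(u)Q(u,v),\qquad \|y\|_x^2=\sum_{u,v}F_x(u,v)(y_u-y_v)^2.$$

Fix a sufficiently large $B=O(\log N)$. We say $x$ is *on the grid* if $(1-\alpha)x(u)/d_{\rm out}(u)$ is a positive multiple of $2^{-B}$ for every $u$, where $d_{\rm out}$ is the weighted out-degree. Every edge then carries a flow that is a multiple of $2^{-B}$.

We use one external theorem beyond textbook inequalities.

**Fact 2.1 (Tropp [12]).** *Let $Y_i$ be fixed real $n\times n$ matrices and $\zeta_i$ independent uniform signs. If $\|\sum_iY_iY_i^\top\|\le v$ and $\|\sum_iY_i^\top Y_i\|\le v$, then $\Pr[\|\sum_i\zeta_iY_i\|\ge a]\le2n\,e^{-a^2/(2v)}$.*

**Lemma 2.2 (Sparsifier).** (Proof in Appendix A.) *Let $x$ be on the grid with $\|x\|_1\le2^B$, and let $0<\rho\le1/64$. One pass and $n\rho^{-2}\log^{O(1)}N$ bits suffice to compute a matrix $\tilde F\ge0$ such that $E=\tilde F-F_x$ has zero row and column sums. For any function $h$ fixed before the pass, with probability at least $1-N^{-3}$,*
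$$|a^\top Eb|\le\rho\|a\|_x\|b\|_x\quad\text{for all }a,b,\tag{S1}$$
$$\Big|\sum_{u,v}E(u,v)h_u(y_u-y_v)^2\Big|\le\rho\|h\|_\infty\|y\|_x^2\quad\text{for all }y.\tag{S2}$$

The algorithm does not need to know $h$. The construction is not new. It combines short-cycle sampling [9] on the bipartite double cover [10] with spanner bundles [11] and merge-and-reduce. We include a proof because we need (S2).

Fix a positive source measure $\mu$. A *subsolution* for a matrix $R$ is a measure $w$ with $w(I-R)\le\mu$.

**Lemma 2.3 (Capped solutions).** *Let $R\ge0$ have row sums $1-\alpha$, and let $\bar x>0$. The equation $w=\min(\bar x,\ \mu+wR)$ has a unique solution, called the capped solution. It is positive and depends continuously on $R$. It satisfies $w(I-R)=\mu-\kappa$, where $\kappa\ge0$ vanishes wherever $w<\bar x$. It dominates every subsolution that is at most $\bar x$.*

*Proof.* The right-hand side is a monotone map of $w$ and an $\ell_1$-contraction with factor $1-\alpha$. This gives existence, uniqueness and continuity. Iterating from $0$ gives positivity. Iterating from a subsolution below $\bar x$ gives an increasing sequence, which proves domination. The claim on $\kappa$ restates the equation. ∎

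Capped equations are obstacle problems, as in the divisible sandpile [19].

## 3 Upper Bound for SSPPR Queries

In this section $\mu$ is on the grid, $\|\mu\|_1\le2$, and every entry of $\mu$ is at least $N^{-3}$. Our goal is to approximate $x^*=\mu A^{-1}$ in every coordinate.

**Current Bottlenecks.** A sparsifier of $F_x$ is useful when $x$ is close to the unknown $x^*$. One can approach $x^*$ gradually and use each estimate to guide the next sample, as in [7, 20]. Two difficulties stand in the way of the optimal bound.

1. The estimate must grow by a large factor $k$ in each step. Lowering $\alpha$ by a factor $k$ does not work, since individual coordinates can then grow by far more than $k$.
2. A spectral guarantee controls an average over all nodes. Turning it into a bound at every node by iterative refinement costs about $\log N/\log k$ passes per step. This would square the number of passes.

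We handle the first difficulty by capping each coordinate at $k$ times its current value. For the second, we show that no refinement is needed.

### 3.1 CapSolve

Let $k\le N$ be an integer larger than a suitable absolute constant.

> **Algorithm 1: CapSolve$(\mu,k)$**
>
> 1. Set $x_0=\mu$, $\rho=1/(k^{10}\log N)$, $\eta=N^{-6}$ and $T=12\lceil\log N/\log(k/2)\rceil$.
> 2. For $i=0,\dots,T-1$:
>    - (a) In one pass, sparsify $F_{x_i}$ by Lemma 2.2. Put $\tilde Q(u,v)=\tilde F(u,v)/x_i(u)$.
>    - (b) Let $\hat x$ be the solution of $\hat x=\min(kx_i,\ \mu+\hat x\tilde Q)$.
>    - (c) Compute $x_{i+1}\le kx_i$ on the grid with $\|x_{i+1}-\hat x\|_1\le\eta N^{-3}/2$.
> 3. Return $x_T$.

One initial pass computes the out-degrees. Step (c) needs no pass: iterate the contraction of Lemma 2.3 for $O(\alpha^{-1}\log N)$ steps with $O(\log N)$-bit numbers. Whereas DistWalks [1] lowers a threshold from heavy nodes to light ones, CapSolve raises a cap from light nodes to heavy ones.

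**Measuring the Residual.** The relative error of $x$ at $t$ equals $(xA-\mu)\cdot\phi$, where $\phi=A^{-1}e_t/x^*(t)$. The residual $xA-\mu$ can be large at individual nodes, but it has cancellations that such test functions respect. We need a measure of the residual that records these cancellations and survives a change of sparsifier.

For $\phi\ge0$, define
$$\mathcal V_{x,\phi}(g)=\sum_{u,v}F_x(u,v)\,\phi_v\,(g_u-g_v)^2,\qquad [g]_{x,\phi}=\|g\|_\infty+\mathcal V_{x,\phi}(g)^{1/2}.$$

**Definition 3.1 (Admissibility and defect).** A function $\phi\ge0$ is *$x$-admissible* if
$$\mu\cdot\phi\le1,\qquad\|\sqrt\phi\|_x\le1,\qquad|(x\circ g)A\phi|\le[g]_{x,\phi}\ \text{ for all }g.$$
The *defect* $\Lambda(x)$ is the least $\Lambda$ such that
$$|(xA-\mu)\cdot(g\phi)|\le\Lambda\,[g]_{x,\phi}\quad\text{for all $x$-admissible $\phi$ and all }g.$$

The algorithm never computes the defect. The norm $[\cdot]$ is modelled on bounded mean oscillation. The proofs use discrete forms of the classical Caccioppoli and logarithmic energy estimates [18].

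The next two lemmas describe one round started from $x$, with $\tilde Q$ and $\hat x$ as in the algorithm. The first says that a bounded defect makes the round accurate at every node.

**Lemma 3.2 (Accuracy).** (Proof in Appendix C.) *There is an absolute constant $C_1$ such that the following holds. Let $w$ be the capped solution for the true matrix $Q$ with cap $kx$, and let $h=w/x-1$. Suppose $w\ge x/2$, and that (S1) and (S2) hold for this $h$. If*
$$\beta:=C_1\rho k^2\log N\,\big(\Lambda(x)+\|h\|_\infty\big)\le\tfrac14,$$
*then $\|\hat x/w-1\|_\infty\le\beta$.*

The second says that defects do not accumulate, because the old defect reappears only with a factor $\rho$.

**Lemma 3.3 (Defect).** (Proof in Appendix D.) *There is an absolute constant $C_2$ such that the following holds. Suppose (S1) holds, $x/4\le x'\le kx$, and $x'(I-\tilde Q)=\mu-\kappa+\xi$. Here $\kappa\ge0$ vanishes wherever $x'<2x$, and $|\xi|\le\eta\mu$. Put $\sigma=\max(\|x'/x-1\|_\infty,\eta)$ and $\Lambda=\Lambda(x)$. Then*
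$$\Lambda(x')\le C_2\big(\sigma+\rho k^6(\Lambda+\sigma)(1+\Lambda+\sigma)\big).$$

### 3.2 Complexity Analysis

**Lemma 3.4 (CapSolve Guarantee).** *With probability at least $1-N^{-2}$, we have $\|x_T/x^*-1\|_\infty\le N^{-5}$.*

*Proof.* Let $w_0=\mu$, and let $w_{i+1}$ be the capped solution for $Q$ with cap $kx_i$. Every $w_i$ is a subsolution for $Q$, so $w_i\le x^*$. The function $w_{i+1}/x_i-1$ is determined before round $i$. Hence, with the stated probability, (S1) and (S2) hold for it in every round. Write
$$\Lambda_i=\Lambda(x_i),\qquad e_i=\|x_i/w_i-1\|_\infty.$$

**Invariant.** We claim that $\Lambda_i\le k^2$ and $e_i\le1/4$ for all $i$.

Initially $e_0=0$ and $x_0A-\mu=-\mu Q$. For admissible $\phi$, taking $g=\mathbf 1$ gives $\mu Q\phi=\mu\cdot\phi-x_0A\phi\le2$. So $\Lambda_0\le2$.

Assume the claim up to $i$. Then $w_i\le kx_i$, so Lemma 2.3 gives $w_{i+1}\ge w_i\ge x_i/2$. In particular $w_{i+1}\ge\mu\ge N^{-3}$. Lemma 3.2 and the rounding bound give
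$$e_{i+1}\le k^{-7}\big(\Lambda_i+\|w_{i+1}/x_i-1\|_\infty\big)+\eta\le\tfrac14.\tag{1}$$
Thus $x_{i+1}\ge x_i/4$. Lemma 3.3 applies with the $\kappa$ of $\hat x$ and with $\xi=(x_{i+1}-\hat x)(I-\tilde Q)$, since $\|\xi\|_1\le\eta N^{-3}$. With $\sigma_i=\max(\|x_{i+1}/x_i-1\|_\infty,\eta)\le k$, it gives
$$\Lambda_{i+1}\le(C_2+1)\sigma_i+\Lambda_i/k\le k^2.\tag{2}$$

**Growth.** Suppose $w_i\ge\lambda x^*$. Then $\min(1,k\lambda/2)\,x^*$ is a subsolution below $kx_i$, so it lies below $w_{i+1}$. Initially $w_0\ge N^{-5}x^*$, because $\|x^*\|_1\le2/\alpha$. Therefore $w_i=x^*$ for all $i\ge5T/12$.

**Contraction.** From then on, $\|w_{i+1}/x_i-1\|_\infty\le2e_i$ and $\sigma_i\le2(e_i+e_{i+1})+\eta$. Put $\Psi_i=\Lambda_i+k^2e_i\le2k^2$. Inequality (1) gives $e_{i+1}\le2k^{-7}\Psi_i+\eta$. Combining this with (2), for large $k$,
$$\Psi_{i+1}\le(2/k)\Psi_i+2k^2\eta.$$
After the remaining $7T/12$ rounds, $e_T\le2N^{-7}+4\eta\le N^{-5}$. ∎

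**Proof of Theorem 1.3.** Take $\mu=e_s^\top+\mathbf 1^\top/(4nN)$, rounded up to the grid with relative error at most $N^{-5}$. Before rounding,
$$\alpha x^*=\pi(s,\cdot)+\frac1{4nN}\sum_u\pi(u,\cdot),$$
and the second term has $\ell_1$ norm $1/(4N)$. Since $A^{-1}\ge0$, the rounding changes $x^*$ by a relative $N^{-5}$ at most. By Lemma 3.4, $\alpha x_T$ has $\ell_1$ error at most $1/N$.

The algorithm uses $T+1=O(\log N/\log k)$ passes and $nk^{20}\log^{O(1)}N$ bits. Choose $k=\min(N,\lfloor K^{1/40}\rfloor)$. ∎

## 4 Lower Bound of SSPPR Queries

We overlay many pointer-chasing instances [15], following [5, 13, 14]. We then show that an SSPPR answer gives a short list containing all their endpoints.

**Hard-instance Graph Family.** For an algorithm with $p\ge1$ passes, put $D=p+1$ and $q=\lfloor n/(8(D+2))\rfloor$. Let $V_0,\dots,V_D$ be copies of $[q]$, and let $\tau$ be a number of colors. For each $i\in[D]$ and $j\in[\tau]$, take a function $f_{i,j}:[q]\to[q]$. The graph has the following edges.

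- Each $z\in V_{i-1}$ points to $f_{i,j}(z)\in V_i$ for every $j$, with duplicates merged.
- The source $s$ points to node $1$ of $V_0$ and to a hub $o$.
- The hub points to every node of $V_D$.
- Nodes of $V_D$ and all unused nodes have self-loops.

Let $Y\subseteq V_D$ be the set reachable from node $1$ of $V_0$. It has at most $\tau^D$ elements. For SSPPR-R, set $\epsilon=1/n$ in what follows.

**Lemma 4.1 (Gap).** *If $(6\tau)^D\le\min(\sqrt q,1/\epsilon)/16$, then any valid answer to either query determines $Y$.*

*Proof.* For $v\in V_D\setminus Y$, we have $\pi(s,v)=(1-\alpha)^2/(2q)$, which lies between $1/n$ and $1/(2q)$. For $v\in Y$, we have $\pi(s,v)\ge\theta:=\frac14(2\tau)^{-D}\ge4\max(1/q,\epsilon)$. So the error guarantee applies to all of $V_D$. Under either guarantee, $Y$ is the set of nodes of $V_D$ whose estimate is at least $\theta/2$. ∎

**Distribution.** Choose all the functions independently and uniformly. Stream the fixed edges first, followed by the layers in the order $i=D,D-1,\dots,1$.

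**Lemma 4.2 (Hardness).** (Proof in Appendix E.) *Suppose $\tau^D\le q/16$. A $p$-pass algorithm that finds $Y$ with probability at least $3/5$ uses at least $\tau q/(4D^4)$ bits.*

**Establishing the Main Theorem.** Suppose $p\le\frac1{56}\log\min(n,1/\epsilon)/\log K$, and set $\tau=\lceil200D^5K\rceil$. Then $D\le\log n\le K$ and $q\ge n/(32D)$. For large $n$ we have $6\tau\le K^7$, so
$$(6\tau)^D\le K^{14p}\le\min(n,1/\epsilon)^{1/4}\le\min(\sqrt q,1/\epsilon)/16.$$
The last step uses $\min(n,1/\epsilon)\ge K^{56}$, which follows from $p\ge1$. By Lemmas 4.1 and 4.2, the memory is at least $\tau q/(4D^4)>nK$ bits. This contradiction proves Theorem 1.4. ∎

## 5 STPPR Query and Linear Systems

**Upper Bound.** Once an accurate scaling is known, the preconditioning argument of [8] applies. Run CapSolve with $\mu=\mathbf 1^\top/n$, rounded up to the grid. Its output $x$ satisfies $\|xA-\mu\|_1\le4N^{-4}$, and hence $xA\ge\mathbf 1^\top/(2n)$. With $M=\operatorname{diag}(x)A$,
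$$\|y\|_U^2:=y^\top My=\tfrac12\|y\|_x^2+\tfrac12\sum_v\big(\alpha x+xA\big)(v)\,y_v^2.$$
This norm is within a factor $\operatorname{poly}(N)$ of $\|y\|_\infty$.

Sparsify $F_x$ once more. To solve $Au=b$, iterate
$$u\leftarrow u+(I-\tilde Q)^{-1}(b-Au),$$
at one pass per iteration. Consecutive errors $e,e'$ satisfy $(M-E)e'=-Ee$. By (S1),
$$(1-2\rho)\|e'\|_U^2\le e'^\top(M-E)e'\le2\rho\|e'\|_U\|e\|_U.$$
So each pass shrinks the error by a factor of at least $k$. In-memory solves with $O(\log N)$ bits add only an inverse-polynomial error. Taking $b=\alpha e_t$ gives $\pi(\cdot,t)$ to error $1/N$ in $O(\log N/\log k)$ passes.

**Lower Bound.** Keep the parameters of Section 4 with $\epsilon=1/n$, and reverse the edges between layers. Replace the fixed edges as follows.

- Each node of $V_1,\dots,V_D$ points to the hub.
- The hub points to the first $\lceil\sqrt q\rceil$ nodes of $V_0$.
- Nodes of $V_0$ and all unused nodes have self-loops.

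The target $t$ is node $1$ of $V_0$. By a Chernoff bound, with probability $1-o(1)$ every layer node has out-degree at most $3\tau$. In that case:

- for $v\in Y$, we have $\pi(v,t)\ge(6\tau)^{-D}\ge16/\sqrt q$;
- for $v\in V_D\setminus Y$, we have $1/n\le1/(24\tau\sqrt q)\le\pi(v,t)\le1/\sqrt q$.

An STPPR answer therefore determines $Y$, and Lemma 4.2 applies. This proves Theorem 1.5. ∎

**Proof of Corollary 1.6.** Write $L=d(I-Q')$, where $d$ is the largest diagonal entry. Then $Q'$ is substochastic, and adding an absorbing node makes it a transition matrix. By the resolvent identity,
$$\big\|(I-Q')^{-1}-(I-(1-\alpha)Q')^{-1}\big\|_{\infty\to\infty}\le\alpha\|(I-Q')^{-1}\|_{\infty\to\infty}^2\le\alpha N^4.$$
Take $\alpha=N^{-10}$ and replace $N$ by a fixed power of itself. The iteration above gives $L^{-1}b$. For $b^\top L^{-1}$, write $b^\top$ as a multiple of the difference of two positive source measures, and apply Lemma 3.4 to each.

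For part 2, a chain with mixing time $t_{\rm mix}$ has $\pi(s,\cdot)$ within $O(\alpha t_{\rm mix})$ of its stationary distribution in $\ell_1$. Apply Theorem 1.3 with $\alpha=N^{-3}$, again replacing $N$ by a fixed power. ∎

## 6 Conclusion

For polynomial parameters and high accuracy, SSPPR and STPPR on directed graphs take $\Theta(\log n/\log K)$ passes with $nK$ bits of memory, regardless of the decay factor.

Three questions remain open here. We have not determined the exact space exponent for a given number of passes. Our bounds need not match when $\epsilon$ or $\delta$ is $n^{-o(1)}$. Finally, the proof uses randomness in an essential way through (S2), and we do not know whether a deterministic algorithm can match it.

## References

[1] X. Jiang, H. Liu, S. Luo, X. Xiao. Near-optimality for single-source Personalized PageRank. *Proc. ACM Manag. Data* 4(2) (PODS), 2026. arXiv:2507.14462.

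[2] T. Haveliwala. Topic-sensitive PageRank. *WWW*, 2002.

[3] A. Das Sarma, S. Gollapudi, R. Panigrahy. Estimating PageRank on graph streams. *PODS*, 2008; *J. ACM* 58(3), 2011.

[4] C. Jin. Simulating random walks on graphs in the streaming model. *ITCS*, 2019.

[5] L. Chen, G. Kol, D. Paramonov, R. Saxena, Z. Song, H. Yu. Near-optimal two-pass streaming algorithm for sampling random walks over directed graphs. *ICALP*, 2021.

[6] M. Yang, H. Wang, Z. Wei, S. Wang, J.-R. Wen. Efficient algorithms for Personalized PageRank computation: a survey. *IEEE TKDE*, 2024.

[7] M. Cohen, J. Kelner, J. Peebles, R. Peng, A. Sidford, A. Vladu. Faster algorithms for computing the stationary distribution, simulating random walks, and more. *FOCS*, 2016.

[8] M. Cohen, J. Kelner, J. Peebles, R. Peng, A. Rao, A. Sidford, A. Vladu. Almost-linear-time algorithms for Markov chains and new spectral primitives for directed graphs. *STOC*, 2017.

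[9] T. Chu, Y. Gao, R. Peng, S. Sachdeva, S. Sawlani, J. Wang. Graph sparsification, spectral sketches, and faster resistance computation, via short cycle decompositions. *FOCS*, 2018.

[10] A. Ahmadinejad, J. Peebles, E. Pyne, A. Sidford, S. Vadhan. Singular value approximation and sparsifying random walks on directed graphs. *FOCS*, 2023.

[11] I. Koutis, S. C. Xu. Simple parallel and distributed algorithms for spectral graph sparsification. *ACM Trans. Parallel Comput.*, 2016.

[12] J. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12, 2012.

[13] J. Feigenbaum, S. Kannan, A. McGregor, S. Suri, J. Zhang. Graph distances in the data-stream model. *SIAM J. Comput.* 38, 2008.

[14] V. Guruswami, K. Onak. Superlinear lower bounds for multipass graph processing. *Algorithmica* 76, 2016.

[15] N. Nisan, A. Wigderson. Rounds in communication complexity revisited. *SIAM J. Comput.* 22, 1993.

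[16] Z. Wei, M. Yang. A simple active-set method for PageRank-based local graph clustering. arXiv:2608.16339, 2026.

[17] R.-H. Li, Q. Xu, Y. Yang, J. Zhou. Nearly optimal Personalized PageRank computation. arXiv:2610.06959, 2026.

[18] J. Moser. On Harnack's theorem for elliptic differential equations. *Comm. Pure Appl. Math.* 14, 1961.

[19] L. Levine, Y. Peres. Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile. *Potential Anal.* 30, 2009.

[20] J. Łącki, S. Mitrović, K. Onak, P. Sankowski. Walking randomly, massively, and efficiently. *STOC*, 2020.

## Appendix A. Proof of Lemma 2.2

Split each edge into at most $2B+1$ parallel edges whose flows are powers of two. For a multiset $\mathcal H$ of such edges, let $\|y\|_{\mathcal H}^2=y^\top L_{\mathcal H}\,y$ be its energy.

View $\mathcal H$ as a bipartite multigraph with tails on the left and heads on the right. Two parallel edges count as a cycle. Any $4n$ edges contain a subgraph of minimum degree $3$, and hence a cycle of length at most $\ell=2\lceil\log_2(2n)\rceil+2$. Call such cycles *short*.

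**One Reduction.** Fix an integer $J$. For each weight $\omega$, process the edges of that weight as follows.

1. Repeat $J$ times: set aside a maximal set of remaining edges that contains no short cycle.
2. From the rest, remove edge-disjoint short cycles until fewer than $4n$ edges remain.
3. In each removed cycle, choose one of its two perfect matchings by a fair coin. Double the weights of that matching and delete the other.

Row and column sums are preserved. If $|\mathcal H|\ge S_0:=8n(J+1)(2B+1)$, at least half the edges lie in removed cycles, so the size drops by at least a quarter.

The change in flow is $\sum_{\mathcal C}\zeta_{\mathcal C}E_{\mathcal C}$, where the $\zeta_{\mathcal C}$ are independent signs and $E_{\mathcal C}$ has alternating entries $\pm\omega$ along the cycle $\mathcal C$.

The ends of a cycle edge $(u,v)$ are joined by $J$ edge-disjoint paths of weight $\omega$ and length less than $\ell$, one in each set from step 1. So $\omega(y_u-y_v)^2\le(\ell/J)\|y\|_{\mathcal H}^2$. Consequently
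$$L_{\mathcal C}\preceq(\ell^2/J)L_{\mathcal H},\qquad\sum_{\mathcal C}L_{\mathcal C}\preceq L_{\mathcal H}.$$

Since $E_{\mathcal C}$ has zero row and column sums, constants may be subtracted from $a$ and $b$ in $a^\top E_{\mathcal C}b$. The oscillation of $a$ on $\mathcal C$ is at most $\sqrt{\ell/\omega}\,\|a\|_{\mathcal C}$. Hence
$$|a^\top E_{\mathcal C}b|\le\ell^2\|a\|_{\mathcal C}\|b\|_{\mathcal C}.$$
If $\|h\|_\infty\le1$, Cauchy–Schwarz gives the same bound for the bilinear form
$$\sum_{u,v}E_{\mathcal C}(u,v)h_u(a_u-a_v)(b_u-b_v).$$

Let $Y_{\mathcal C}$ be the matrix of either form, multiplied on both sides by $W=(L_{\mathcal H}^{+})^{1/2}$. Both forms vanish when either argument lies in $\ker L_{\mathcal H}$. The bounds above give
$$\|Y_{\mathcal C}b\|_2^2\le(\ell^6/J)\,b^\top WL_{\mathcal C}Wb,$$
and likewise for $Y_{\mathcal C}^\top$. Thus Fact 2.1 applies with $v=\ell^6/J$. For $J=O(\ell^6\rho_0^{-2}\log N)$, one reduction satisfies (S1) and (S2) relative to $\mathcal H$ with parameter $\rho_0$, except with probability $N^{-10}$.

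**Streaming.** Read the edges in blocks of $S_0$. Whenever two blocks have the same level, merge them into a block of the next level. Reduce the new block while its size exceeds $S_0$, which takes at most three reductions. Output the union of the remaining blocks. At most $O(\log N)$ blocks are stored at any time, which gives the space bound.

For the analysis, group the reductions into $I=O(\log N)$ stages, each acting on disjoint multisets. By Cauchy–Schwarz, each stage has error at most $\rho_0$ relative to the total energy before that stage.

Zero row and column sums give
$$\sum_{u,v}E(u,v)(y_u-y_v)^2=-2y^\top Ey,\tag{3}$$
and the same identity holds for each stage. So a stage increases the energy by a factor of at most $1+2\rho_0$. With $\rho_0=\rho/(4I)$, the energy never exceeds twice its initial value, and the errors sum to at most $\rho$. A union bound over the reductions finishes the proof. ∎

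## Appendix B. Basic Estimates

Fix $x>0$ and $\phi=y^2$ with $y\ge0$, and drop the subscripts on $\mathcal V$ and $[\cdot]$. The identity $g_uh_u-g_vh_v=g_u(h_u-h_v)+h_v(g_u-g_v)$ gives
$$\mathcal V(gh)^{1/2}\le\|g\|_\infty\mathcal V(h)^{1/2}+\|h\|_\infty\mathcal V(g)^{1/2},\qquad\|gy\|_x\le\|g\|_\infty\|y\|_x+\mathcal V(g)^{1/2}.\tag{4}$$
In particular, $[gh]\le[g][h]$ and $[h^2]\le2\|h\|_\infty[h]$.

**Rescaling.** For $a>0$, put
$$\langle g\rangle_a=a\|g\|_\infty+\sqrt{a\mathcal V(g)}=a\,[g]_{x,\phi/a}.$$
Then $\phi/a$ is $x$-admissible exactly when $\mu\cdot\phi\le a$, $\|y\|_x^2\le a$, and $|(x\circ g)A\phi|\le\langle g\rangle_a$ for all $g$. In that case
$$|(xA-\mu)\cdot(g\phi)|\le\Lambda(x)\langle g\rangle_a.$$

**Lemma B.1 (Sparsification error).** *Suppose $\|y\|_x\le1$ and (S1) holds.*

*(a) For all $h$ and $g$, we have $|h^\top E(g\phi)|\le(2\rho[h]+3\|h\|_\infty)[g]$.*

*(b) If (S2) holds for $h$, then $|h^\top E\phi|\le3\rho[h]$.*

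*Proof.* Put $z=gy$. Since $E\mathbf 1=0$,
$$h^\top E(yz)=(hy)^\top Ez+(hz)^\top Ey+\sum_{u,v}E(u,v)h_u(y_u-y_v)(z_u-z_v).$$
By (4), $\|hy\|_x\le[h]$, $\|z\|_x\le[g]$ and $\|hz\|_x\le[h][g]$. So (S1) bounds the first two terms by $2\rho[h][g]$ in total.

By (3) and (S1), the energy of $\tilde F$ is within a factor $1\pm2\rho$ of the energy of $F_x$. Using $|E|\le F_x+\tilde F$ and Cauchy–Schwarz, the last term is at most $3\|h\|_\infty[g]$. This proves (a). For (b), take $g=\mathbf 1$ and bound the last term by (S2) instead. ∎

**Lemma B.2 (Energy inequality).** *Let $x'=x\circ(1+h)$, $r=xA-\mu$ and $r'=x'A-\mu$. Then*
$$\mathcal V(h)\le2\,r'\cdot(h\phi)-r\cdot\big((2h+h^2)\phi\big)-(x\circ h^2)A\phi.$$

*Proof.* The diagonal terms cancel in the identity
$$\mathcal V(h)=2(x\circ h)A(h\phi)-xA(h^2\phi)-(x\circ h^2)A\phi.$$
Substitute $(x\circ h)A=r'-r$ and $xA=r+\mu$, and drop the nonpositive term $-\mu\cdot(h^2\phi)$. ∎

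**Lemma B.3 (Logarithmic estimate).** *Let $R\ge0$ have row sums $1-\alpha$, and let $w\ge0$ be a subsolution for $R$. If $\psi>0$ and $\max\psi/\min\psi\le e^{\ell}$, then*
$$\sum_{u,v}w(u)R(u,v)\big(\sqrt{\psi_u}-\sqrt{\psi_v}\big)^2\le(\ell+1)\big(\mu\cdot\psi+w\cdot|(I-R)\psi|\big).$$

*Proof.* Let $f(a)=a\ln(a/\max\psi)-a$. On the range of $\psi$, we have $0\le-f(a)\le(\ell+1)a$ and $|f'(a)|\le\ell$. Using $\ln z\ge2(1-z^{-1/2})$,
$$f(a)-f(b)-f'(b)(a-b)=a\ln(a/b)-a+b\ge(\sqrt a-\sqrt b)^2.$$
Take $a=\psi_v$ and $b=\psi_u$, and sum with weights $w(u)R(u,v)$. The left-hand side becomes
$$w(I-R)\big(-f(\psi)\big)+\big(w\circ f'(\psi)\big)(I-R)\psi-\alpha\,w\cdot\psi.$$
The first term is at most $(\ell+1)\,\mu\cdot\psi$. The second is at most $\ell\,w\cdot|(I-R)\psi|$. The third is nonpositive. ∎

## Appendix C. Proof of Lemma 3.2

Write $\Lambda=\Lambda(x)$ and $\sigma=\|h\|_\infty\le k$, and let $wA=\mu-\kappa$. The column sums of $E$ vanish, so $w(\tilde Q-Q)=h^\top E$.

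**Step 1: Admissible test functions.** Let $\phi$ be $x$-admissible. Apply Lemma B.2 with $x'=w$, so that $r'=-\kappa$. On the support of $\kappa$ we have $h=k-1>0$, so $r'\cdot(h\phi)\le0$. Hence
$$\mathcal V(h)\le\big((2+2\sigma)\Lambda+2\sigma\big)[h].$$
Since $[h]^2\le2\sigma[h]+2\mathcal V(h)$, it follows that $[h]=O(k(\Lambda+\sigma))$. By Lemma B.1(b),
$$|h^\top E\phi|=O\big(\rho k(\Lambda+\sigma)\big)\quad\text{for every $x$-admissible }\phi.\tag{5}$$
This bound holds for all such $\phi$ at once, including those that depend on the sparsifier.

**Step 2: Arbitrary nonnegative test functions.** For $\theta\in[0,1]$, put $Q_\theta=Q+\theta(\tilde Q-Q)$ and $A_\theta=I-Q_\theta$. Let $w_\theta$ be the capped solution for $Q_\theta$ with cap $kx$, and write $w_\theta A_\theta=\mu-\kappa_\theta$. Then $w_0=w$ and $w_1=\hat x$.

In this step and the next, assume that $w_\theta\ge w/2$, and hence $w_\theta\ge x/4$. For a nonzero $\psi\ge0$, define
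$$\Gamma(\psi)=\mu\cdot\psi+x\cdot|A_\theta\psi|.$$
We claim that, for a suitable choice of $C_1$,
$$|h^\top E\psi|\le(\beta/6)\,\Gamma(\psi).\tag{6}$$

Let $\phi=\psi+(\mu\cdot\psi/\|\mu\|_1)\mathbf 1$. Then $E\phi=E\psi$ and $\max\phi/\min\phi\le1+2N^3$. Also $\alpha\|x\|_1\le2\alpha\|w\|_1\le2\|\mu\|_1$, which gives $\Gamma(\phi)\le4\Gamma(\psi)$.

Apply Lemma B.3 to $Q_\theta$, $w_\theta$ and $\phi$. We have $x/4\le w_\theta\le kx$. By (3) and (S1), the energy of $F_x+\theta E$ is at least half that of $F_x$. Therefore
$$\|\sqrt\phi\|_x^2\le a$$
for some $a=O(k\log N)\,\Gamma(\psi)$, which we choose to be at least $\Gamma(\phi)$.

Next, for any $g$,
$$(x\circ g)A\phi=(x\circ g)A_\theta\phi+\theta\,g^\top E\phi.$$
The first term is at most $a\|g\|_\infty$ in absolute value. By Lemma B.1(a) applied to $\phi/a$, the second is at most $4\langle g\rangle_a$. Their sum is at most $5\langle g\rangle_a\le\langle g\rangle_{25a}$. So $\phi/(25a)$ is $x$-admissible, and (5) gives (6).

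**Step 3: Comparison.** Let $Z\subseteq V$ and $t\notin Z$. Let $\psi\ge0$ be column $t$ of the inverse of $A_\theta$ restricted to $V\setminus Z$, extended by zero on $Z$. Then $A_\theta\psi=e_t-\nu$, where $\nu\ge0$ is supported on $Z$.

Put $\Delta=\theta\,h^\top E\psi$. Multiplying $A_\theta\psi=e_t-\nu$ by $w$ and by $w_\theta$ gives
$$w(t)=\mu\cdot\psi-\kappa\cdot\psi+w\cdot\nu-\Delta,\qquad w_\theta(t)=\mu\cdot\psi-\kappa_\theta\cdot\psi+w_\theta\cdot\nu.$$
Let $b=\mu\cdot\psi+k\,x\cdot\nu$. Then $w(t)\le b+|\Delta|$ and $w_\theta(t)\le b$. Moreover,
$$\Gamma(\psi)=\mu\cdot\psi+x(t)+x\cdot\nu\le b+2w(t).$$

- *Suppose $w_\theta(t)<w(t)$.* Take $Z=\{v:w_\theta(v)=kx(v)\}$, which excludes $t$. Then $\kappa_\theta\cdot\psi=0$, so $w_\theta(t)=b$ and $\Gamma(\psi)\le3w(t)$. By (6), $w(t)-w_\theta(t)\le|\Delta|\le\beta w(t)$.
- *Suppose $w_\theta(t)>w(t)$.* Take $Z=\{v:w(v)=kx(v)\}$, which excludes $t$. Then $\kappa\cdot\psi=0$, so $b=w(t)+\Delta$. By (6), $\Gamma(\psi)\le3w(t)+(\beta/6)\Gamma(\psi)$, and hence $\Gamma(\psi)\le6w(t)$. So $w_\theta(t)-w(t)\le|\Delta|\le\beta w(t)$.

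Thus $w_\theta\ge w/2$ implies $\|w_\theta/w-1\|_\infty\le\beta\le1/4$.

**Step 4: Continuity.** The assumption $w_\theta\ge w/2$ holds at $\theta=0$. Whenever it holds, Step 3 improves it to $w_\theta\ge3w/4$. Since $w_\theta$ is continuous in $\theta$, the assumption holds on all of $[0,1]$. Taking $\theta=1$ proves the lemma. ∎

## Appendix D. Proof of Lemma 3.3

Let $h=x'/x-1$, and let $\phi$ be $x'$-admissible. We write $\mathcal V$ and $[\cdot]$ for the quantities defined by $(x,\phi)$, and $[\cdot]'$ for the norm defined by $(x',\phi)$. Since $x/4\le x'\le kx$,
$$[g]\le2[g]',\qquad[g]'\le\sqrt k\,[g],\qquad\|\sqrt\phi\|_x\le2.$$
Put $H=[h]$, and note that $\|h\|_\infty\le\min(k,H,\sigma)$. The new residual is
$$r'=x'A-\mu=-\kappa+\xi+h^\top E.$$
Lemma B.1(a), applied to $\phi/4$, gives
$$|h^\top E(g\phi)|\le(8\rho H+12\sigma)[g]\quad\text{for all }g.\tag{7}$$

**Step 1: Admissibility for the old measure.** We have $1+h\ge1/4$, and $z\mapsto1/z$ is $16$-Lipschitz on $[1/4,\infty)$. By $x'$-admissibility and (4),
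$$|(x\circ g)A\phi|\le\Big[\frac g{1+h}\Big]'\le\sqrt k\,\Big((4+16H)\|g\|_\infty+4\mathcal V(g)^{1/2}\Big)\le\langle g\rangle_a,$$
where $a=16k(1+H)$. So $\phi/a$ is $x$-admissible.

Since $(1+H)\|h\|_\infty\le2kH$, we also have
$$\langle h\rangle_a\le36k^2H\sqrt{1+H},\qquad\langle h^2\rangle_a\le2\|h\|_\infty\langle h\rangle_a.$$

**Step 2: Bounding $H$.** On the support of $\kappa$ we have $h\ge1$. Together with (7) and $|\xi|\le\eta\mu$, this gives
$$r'\cdot(h\phi)\le8\rho H^2+13\sigma H.$$
By Step 1 and the definition of the defect, the other two terms in Lemma B.2 total at most
$$\big((2+2k)\Lambda+2\sigma\big)\langle h\rangle_a.$$
Since $H^2\le2\sigma H+2\mathcal V(h)$, we obtain
$$H^2\le32\rho H^2+O\big(k^3(\Lambda+\sigma)\big)\,H\sqrt{1+H}.$$
As $\rho\le1/64$, this says $H\le M\sqrt{1+H}$ for some $M=O(k^3(\Lambda+\sigma))$. Hence
$$H\le M+M^2=O\big(k^6(\Lambda+\sigma)(1+\Lambda+\sigma)\big).\tag{8}$$

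**Step 3: Bounding the new residual.** By $x'$-admissibility and (7), both with $g=\mathbf 1$,
$$\kappa\cdot\phi=\mu\cdot\phi-x'A\phi+\xi\cdot\phi+h^\top E\phi\le2+\eta+8\rho H+12\sigma.$$
If $\kappa\ne0$, then $\sigma\ge1$. So $\kappa\cdot\phi=O(\sigma+\rho H)$ in every case. For any $g$,
$$|r'\cdot(g\phi)|\le(\kappa\cdot\phi+\eta)\|g\|_\infty+(8\rho H+12\sigma)[g]=O(\sigma+\rho H)\,[g]'.$$
Substituting (8) proves the lemma. ∎

## Appendix E. Proof of Lemma 4.2

By averaging, assume the algorithm is deterministic. Suppose it uses $S$ bits. Let $F_i=(f_{i,j})_{j\in[\tau]}$, and regard $F_i$ as the input of player $i$. Record the memory after each layer in each pass.

This gives a communication transcript of at most $pDS$ bits. The inputs $F_1,\dots,F_D$ are independent. By the rectangle property of protocols, they remain independent conditioned on any prefix of the transcript.

Put $z_{0,j}=1$ and $z_{i,j}=f_{i,j}(z_{i-1,j})$. Let $\Pi_r$ be the transcript of the first $r$ passes. Consider the law of $z_{r+1,j}$ given $(\Pi_r,z_{1,j},\dots,z_{r,j})$. Let $\Delta_r$ be its expected total variation distance from uniform, averaged over $j$. Then $\Delta_0=0$.

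Fix $r<p$. Let $\Pi'$ extend $\Pi_r$ by the messages of players $D,\dots,r+2$ in pass $r+1$. Conditional independence has two consequences.

1. Given $\Pi_r$, the added messages depend only on $F_{r+2},\dots,F_D$. So they do not change the conditional law of $z_{r+1,j}$.
2. Given $\Pi'$, the rest of the pass and the pointers $z_{1,j},\dots,z_{r+1,j}$ depend only on $F_1,\dots,F_{r+1}$. So they do not change the conditional law of $F_{r+2}$.

Let $d_{j,z}\in[0,1]$ be the distance from uniform of the law of $f_{r+2,j}(z)$ given $\Pi'$. By fact 2, $\Delta_{r+1}$ is the average over $j$ of $\mathbb E\,d_{j,z_{r+1,j}}$. By fact 1, replacing $z_{r+1,j}$ with a uniform index changes this average by at most $\Delta_r$. Therefore
$$\Delta_{r+1}\le\Delta_r+\frac1{\tau q}\sum_{j,z}\mathbb E\,d_{j,z}.$$

The values $f_{r+2,j}(z)$ are independent, so
$$\sum_{j,z}I\big(f_{r+2,j}(z);\Pi'\big)\le H(\Pi')\le pDS.$$
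Pinsker's and Jensen's inequalities give $\Delta_{r+1}\le\Delta_r+\sqrt{pDS/(\tau q)}$. Hence $\Delta_p\le p\sqrt{pDS/(\tau q)}$.

The output is a function of $\Pi_p$. We may assume it has at most $q/16$ elements, since any larger output is wrong. Averaged over $j$, it contains $z_{D,j}$ with probability at most $1/16+\Delta_p$. A correct output contains every $z_{D,j}$, so $\Delta_p\ge3/5-1/16>1/2$. It follows that
$$S\ge\frac{\tau q}{4p^3D}\ge\frac{\tau q}{4D^4}.\qquad∎$$
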